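# Weak subsolutions for singular measures and singular backgrounds, and a pointwise Alexandrov–Fenchel inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guedj, Lu and Zeriahi proved that, for a bounded plurisubharmonic function, the inequality $(dd^c\varphi)^n\ge f\,dV$ is equivalent to a family of linear inequalities and to its mollified form. We extend their theorem to $(dd^c\varphi)^k\wedge T\ge f\lambda$. Here $\lambda$ may be a singular measure, $T$ is a product of arbitrary closed positive $(1,1)$-currents, and $\varphi$ may be unbounded. The main step is to show that the densities of mixed Monge–Ampère and Hessian measures satisfy the Alexandrov–Fenchel inequality almost everywhere with respect to every Radon measure.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be open, $\beta=dd^c|z|^2$ and $dV=\beta^n$.

### Known results

The main theorem of [GLZ] states that, for $\varphi$ bounded and plurisubharmonic (psh) and $0\le f\in L^1$, the following are equivalent:

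- (i) $(dd^c\varphi)^n\ge f\,dV$;
- (ii) $(dd^c(\varphi*\chi_\varepsilon))^n\ge(f^{1/n}*\chi_\varepsilon)^n\,dV$ for all $\varepsilon>0$;
- (iii) $\Delta_H\varphi\ge f^{1/n}$ for all positive Hermitian matrices $H$ of determinant one.

Here $\chi_\varepsilon$ are standard mollifiers and $\Delta_H=\frac1n\sum h_{jk}\partial_j\bar\partial_k$.

The difficult implication, from (i) to (iii), is a mixed Monge–Ampère inequality. The strongest inequalities of this kind that I know have the form
$$
(dd^cu_i)^m\wedge\omega^{n-m}\ge f_i\lambda\ \ (1\le i\le m)\quad\Longrightarrow\quad
dd^cu_1\wedge\dots\wedge dd^cu_m\wedge\omega^{n-m}\ge(f_1\cdots f_m)^{1/m}\lambda. \tag{1.1}
$$
For $m=n$ this is due to Kołodziej [K] when $\lambda=dV$, and to Dinew [D] when $\lambda$ does not charge pluripolar sets. Dinew and Lu [DL, Theorem 3.9] proved it for bounded $m$-subharmonic functions and a Kähler form $\omega$. Sun [S1] treated Hermitian $\omega$, with $\lambda$ absolutely continuous with respect to the Hessian measure of a bounded function. Hessian analogues of the theorem of [GLZ], with absolutely continuous right-hand side, are discussed in [S2].

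In all these results the background $\omega^{n-m}$ is a power of one smooth metric. The proofs solve the equation associated with that background, and no such existence theory is available for a general product of singular currents.

### Notation

Fix $2\le m\le n$ and put $\Theta=\beta^{n-m}$. We work with $m$-subharmonic ($m$-sh) functions for the flat metric $\beta$. The case $m=n$, $\Theta=1$ is that of psh functions, and the results are already new there.

For $m$-sh functions $u_1,\dots,u_m$ write
$$M(u_1,\dots,u_m)=dd^cu_1\wedge\dots\wedge dd^cu_m\wedge\Theta .$$
For unbounded functions this means the non-polar product, recalled in §2. If $\lambda$ is a positive Radon measure, $[u_1,\dots,u_m]_\lambda$ denotes the density of the $\lambda$-absolutely continuous part of this measure. We write $u^{\times p}$ for $u$ repeated $p$ times.

### Results

Fix $2\le k\le m$, arbitrary $m$-sh functions $w=(w_{k+1},\dots,w_m)$, and a positive Radon measure $\lambda$. Put
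$$T=dd^cw_{k+1}\wedge\dots\wedge dd^cw_m\wedge\Theta .$$
Products with $T$ are defined through $M$. For a locally bounded $m$-sh function $\psi$, let $g_\psi=[\psi^{\times k},w]_\lambda$ be the $\lambda$-density of $(dd^c\psi)^k\wedge T$. It plays the role of the determinant of the test matrix. We assume

**(N)** $g_{\psi_0}>0$ $\lambda$-a.e. for some locally bounded $m$-sh function $\psi_0$.

This ensures that there are nontrivial tests. It loses no subsolutions: condition (i) below forces (N) on $\{f>0\}$, with $\psi_0=\sum_l2^{-l}\max(\varphi,-l)$.

**Theorem A.** *Assume (N). Let $\varphi$ be any $m$-sh function and $f:\Omega\to[0,\infty)$ any Borel function.*

*(a) The following are equivalent:*

- *(i) $(dd^c\varphi)^k\wedge T\ge f\lambda$;*
- *(iii) $dd^c\varphi\wedge(dd^c\psi)^{k-1}\wedge T\ge f^{1/k}g_\psi^{1-1/k}\lambda$ for every locally bounded $m$-sh function $\psi$.*

*(b) If $\lambda=dV$, it suffices in (iii) to take Hermitian quadratic forms $\psi$.*

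*(c) Let $V\subset\mathbb C^n$ be a real subspace, and let $\chi_\varepsilon$ be standard mollifiers on $V$. Suppose that $\lambda$ and the $w_i$ are defined on $\mathbb C^n$, that the $w_i$ are locally bounded, and that $\lambda$ and the currents $dd^cw_i$ are invariant under translations by $V$. Suppose that $f\in L^1_{\rm loc}(\lambda)$, and that either $\varphi$ is locally bounded or $V=\mathbb C^n$. Then (i) is also equivalent to*

- *(ii) $(dd^c(\varphi*\chi_\varepsilon))^k\wedge T\ge(f^{1/k}*\chi_\varepsilon)^k\lambda$ on $\Omega_\varepsilon=\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)>\varepsilon\}$, for all $\varepsilon>0$.*

The theorem of [GLZ] is the case $k=m=n$, $\lambda=dV$, $V=\mathbb C^n$, with $\varphi$ bounded. Indeed, for quadratic $\psi$ one has $dd^c\varphi\wedge(dd^c\psi)^{n-1}=\Delta_H\varphi\,dV$, where $H$ is the cofactor matrix of the complex Hessian of $\psi$.

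Theorem A rests on the following inequality.

**Theorem B.** *For arbitrary $m$-sh functions and every positive Radon measure $\lambda$,*
$$
[u,v,w_3,\dots,w_m]_\lambda^2\ \ge\ [u,u,w_3,\dots,w_m]_\lambda\,[v,v,w_3,\dots,w_m]_\lambda\qquad\lambda\text{-a.e.} \tag{1.2}
$$
*More generally, for $2\le k\le m$ and $w=(w_{k+1},\dots,w_m)$,*
$$
[u_1,\dots,u_k,w]_\lambda^k\ \ge\ \prod_{i=1}^k[u_i^{\times k},w]_\lambda\qquad\lambda\text{-a.e.} \tag{1.3}
$$

**What is new.** The case $k=m$ of (1.3) is (1.1) for $\omega=\beta$. Accordingly, Theorem A is known in substance when $T$ is a power of a smooth metric. To my knowledge, Theorem B and Theorem A(a),(c) are new for general $T$, even for continuous psh functions. In particular, (1.1) holds with a product of distinct, degenerate and singular currents as background. We do not treat the variable-metric classes of $m$-sh functions in [DL, S1].

Inequality (1.2) contains both Alexandrov's inequality for mixed discriminants and the Alexandrov–Fenchel inequality for convex bodies (§7). Section 7 also shows that smooth tests do not suffice in (iii), that $T$ cannot be an arbitrary closed positive current, and that polar masses must be discarded.

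**Method.** Inequality (1.2) does not define a convex set, so it does not pass to weak limits. After regularizing, we therefore correct one potential by solving a linear equation, as in the classical proof of the Hodge index theorem (see [Gr]). The main point is that the correction tends to zero in energy although the coefficients degenerate (Proposition 3). We prove this by comparison with an auxiliary nonlinear equation. This device is borrowed from the Green function estimates of Guo, Phong and Sturm [GPS]. We do not use (1.1).

## 2. Standard facts

Let $\Gamma$ be the cone of real $(1,1)$-forms $\alpha$ with $\alpha^p\wedge\beta^{n-p}\ge0$ for $1\le p\le m$. Write $\alpha\preceq\alpha'$ if $\alpha'-\alpha\in\Gamma$. A locally integrable subharmonic function $u$ is $m$-sh if its standard mollifications $u_\varepsilon$ satisfy $dd^cu_\varepsilon\in\Gamma$. These mollifications decrease to $u$. Sums and maxima of $m$-sh functions are $m$-sh.

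**(F1) Gårding's inequalities** [G]. The cone $\Gamma$ is closed and convex, contains all semipositive forms, and has $\beta$ in its interior. For $\alpha_i\in\Gamma$,
$$\alpha_1\wedge\dots\wedge\alpha_m\wedge\Theta\ge\prod_i(\alpha_i^m\wedge\Theta)^{1/m}\ge0 .$$
Here and below, top-degree forms are identified with their densities when convenient. It follows that $\alpha_1\wedge\dots\wedge\alpha_{m-1}\wedge\Theta$ is a positive $(n-1,n-1)$-form, increasing in each $\alpha_i$ for the order $\preceq$.

Let $\alpha,\alpha_3,\dots,\alpha_m$ be interior to $\Gamma$ and put $S=\alpha_3\wedge\dots\wedge\alpha_m\wedge\Theta$. The quadratic form $\gamma\mapsto\gamma^2\wedge S$ is hyperbolic with respect to $\alpha$. That is, every real $(1,1)$-form $\gamma$ satisfies
$$(\gamma\wedge\alpha\wedge S)^2\ge(\gamma^2\wedge S)(\alpha^2\wedge S). \tag{2.1}$$

**(F2) Bedford–Taylor theory** ([BT] for $m=n$; [Bl] and [Lu, §2] in general). For locally bounded $m$-sh functions, $M$ is a positive Radon measure, symmetric and multilinear. Its mass on a compact set is bounded in terms of the sup norms of the functions on a neighbourhood. This is the Chern–Levine–Nirenberg (CLN) inequality. If $m$-sh functions $u_{i,j}$ decrease to locally bounded $u_i$ for $0\le i\le m$, then
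$$u_{0,j}\,M(u_{1,j},\dots,u_{m,j})\longrightarrow u_0\,M(u_1,\dots,u_m)\quad\text{weakly}. \tag{2.2}$$

One consequence is *locality*: $M(\max(u,v),\dots)=M(u,\dots)$ on $\{u>v\}$. Indeed, the identity
$$(\max(u,v)-v)\big(M(\max(u,v),\dots)-M(u,\dots)\big)=0$$
is clear for continuous $u,v$, and it passes to decreasing limits by (2.2).

For unbounded functions put $u^{(l)}=\max(u,-l)$ and $O_l=\bigcap_i\{u_i>-l\}$. The *non-polar product* $M(u_1,\dots,u_m)$ is the $\sigma$-finite measure that equals $M(u_1^{(l)},\dots,u_m^{(l)})$ on each $O_l$ and vanishes outside $\bigcup_lO_l$. It is well defined by locality.

**(F3) The smooth Dirichlet problem** ([CKNS] for $m=n$; [Li] in general). Let $B$ be a ball and $0<F\in C^\infty(\overline B)$. The equation $(dd^cu)^m\wedge\Theta=F\,dV$ has an $m$-sh solution $u\in C^\infty(\overline B)$ with any prescribed smooth boundary values.

## 3. A compactness estimate

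Let $B$ be a ball. Let $\rho$ be a bounded function near $\overline B$ such that $\rho-|z|^2$ is $m$-sh, and let $\rho_j\downarrow\rho$ be a sequence of mollifications. Set
$$\omega_j=dd^c\rho_j\succeq\beta,\qquad \mu_j=\omega_j^m\wedge\Theta,\qquad \mu_\infty=M(\rho^{\times m}),$$
$$E_j(q)=\int_B dq\wedge d^cq\wedge\omega_j^{m-1}\wedge\Theta .$$
After adding a constant we may assume $0\le\rho_j\le\kappa$ on $\overline B$. By CLN, $\sup_j\mu_j(B)<\infty$.

The first lemma is of a familiar type; compare [DL, Lemma 3.2].

**Lemma 1.** *Let $0\le\eta\in C_c^\infty(B)$ and $\delta>0$. There are $C$ and $j_0$ such that, for $j_0\le j\le\infty$ and all $m$-sh functions $u,v:B\to[0,1]$,*
$$\int\eta|u-v|\,d\mu_j\le\delta+C\int\eta|u-v|\,dV .$$

*Proof.* We have $|u-v|=2\max(u,v)-u-v$, and $\mu_l$ is smooth for finite $l$. So it suffices to prove
$$\sup_v\Big|\int\eta v\,(d\mu_j-d\mu_l)\Big|\longrightarrow0\qquad(j,l\to\infty), \tag{3.1}$$
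where $v$ ranges over $m$-sh functions with values in $[0,1]$, and the index $\infty$ is allowed. By mollification we may take $v$ smooth on a fixed neighbourhood of $\operatorname{supp}\eta$. By (2.2) we may then take $j\le l<\infty$.

Put $q=\rho_j-\rho_l\ge0$ and $R=\sum_{a=0}^{m-1}\omega_j^a\wedge\omega_l^{m-1-a}\wedge\Theta$, so that $\mu_j-\mu_l=dd^cq\wedge R$. Choose nonnegative $\zeta,\zeta'\in C_c^\infty(B)$ with $\zeta=1$ on $\operatorname{supp}\eta$ and $\zeta'=1$ on $\operatorname{supp}\zeta$. By Stokes and Cauchy–Schwarz,
$$\Big|\int\eta v\,dd^cq\wedge R\Big|^2\le\int d(\eta v)\wedge d^c(\eta v)\wedge R\ \cdot\int\zeta\,dq\wedge d^cq\wedge R .$$
The first factor is uniformly bounded by CLN, because $v^2$ is $m$-sh and $2\,dv\wedge d^cv\preceq dd^c(v^2)$. The second factor does not depend on $v$, and equals
$$\frac12\int q^2\,dd^c\zeta\wedge R-\int\zeta q\,dd^cq\wedge R\ \le\ C\int\zeta'(\rho_j-\rho_l)(\omega_j+\omega_l)\wedge R .$$
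By (2.2), the last integral tends to zero along any pair of increasing sequences $j\le l$. This proves (3.1). ∎

For the rest of this section, let $f_j\in C_c^\infty(B)$ satisfy
$$|f_j|\le1,\qquad \operatorname{supp}f_j\subset K\ \text{ for a fixed compact }K\subset B,\qquad f_j\mu_j\to0\ \text{ weakly}. \tag{3.2}$$

**Lemma 2.** *If $v_j$ are smooth, uniformly bounded $m$-sh functions on $B$, then $\int v_jf_j\,d\mu_j\to0$.*

*Proof.* We may assume $0\le v_j\le1$. Every subsequence has a further subsequence converging in $L^1_{\rm loc}(dV)$, so we may assume that $(v_j)$ converges there. Take $\eta=1$ on $K$ in Lemma 1. For $j\ge j_0$ and any $i$,
$$\Big|\int v_jf_j\,d\mu_j\Big|\le\Big|\int v_if_j\,d\mu_j\Big|+\delta+C\int\eta|v_j-v_i|\,dV .$$
Let $j\to\infty$, then $i\to\infty$, then $\delta\to0$. ∎

**Proposition 3.** *Under (3.2), there are $\varepsilon_j\to0$ such that*
$$\Big|\int_Bqf_j\,d\mu_j\Big|\le\varepsilon_jE_j(q)^{1/2}$$
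*for every $q\in C^\infty(\overline B)$ vanishing on $\partial B$.*

*Proof.* Define $\Delta_j$ by $(\Delta_jq)\,\mu_j=dd^cq\wedge\omega_j^{m-1}\wedge\Theta$. For each $j$ this operator is uniformly elliptic with smooth coefficients on $\overline B$, and $\Delta_j\rho_j=1$. Let $p_j\in C^\infty(\overline B)$ solve
$$\Delta_jp_j=f_j,\qquad p_j|_{\partial B}=0 .$$
By Stokes and Cauchy–Schwarz, the required inequality holds with
$$\varepsilon_j^2=E_j(p_j)=-\int_Bp_jf_j\,d\mu_j\le\int_B|p_j|\,d\mu_j .$$
We show that the last integral tends to zero.

*Step 1: a uniform Poincaré inequality.* Put $R=\omega_j^{m-1}\wedge\Theta$. If $q|_{\partial B}=0$, then
$$
\begin{aligned}
\int_Bq^2e^{\rho_j}(\omega_j+d\rho_j\wedge d^c\rho_j)\wedge R
&=\int_Bq^2\,dd^c(e^{\rho_j})\wedge R
=-2\int_Bqe^{\rho_j}\,dq\wedge d^c\rho_j\wedge R\\
&\le\int_Bq^2e^{\rho_j}\,d\rho_j\wedge d^c\rho_j\wedge R+\int_Be^{\rho_j}\,dq\wedge d^cq\wedge R .
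\end{aligned}
$$
Hence
$$\int_Bq^2\,d\mu_j\le e^\kappa E_j(q). \tag{3.3}$$

*Step 2: an auxiliary equation.* Fix $t$ with $0<|t|\le\frac12$. By (F3), there is an $m$-sh function $u_j\in C^\infty(\overline B)$ with
$$(dd^cu_j)^m\wedge\Theta=(1+tf_j)\mu_j,\qquad u_j=\rho_j\ \text{ on }\partial B .$$
The maximum principle gives $u_j\le\kappa$. The function $2\rho_j-u_j$ has no interior maximum: at such a point $dd^cu_j\succeq2\omega_j$, which would give $1+tf_j\ge2^m$. Thus $2\rho_j-u_j\le\kappa$, and so $u_j\ge-\kappa$.

Put $q_j^t=u_j-\rho_j$. Then
$$tf_j\mu_j=dd^cq_j^t\wedge\sum_{a=0}^{m-1}(dd^cu_j)^a\wedge\omega_j^{m-1-a}\wedge\Theta .$$
Multiply by $-q_j^t$ and integrate by parts. All terms on the right become nonnegative. Keeping only the term $a=0$ gives
$$E_j(q_j^t)\le-t\int_B(u_j-\rho_j)f_j\,d\mu_j .$$
The right side tends to zero by Lemma 2, applied to $u_j$ and to $\rho_j$. By (3.3) and the bound on $\mu_j(B)$,
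$$\int_B|q_j^t|\,d\mu_j\longrightarrow0\qquad\text{for each fixed }t. \tag{3.4}$$

*Step 3: comparison.* For $|s|\le\frac12$, Taylor's formula gives $(1+s)^{1/m}\ge1+s/m-s^2$. By (F1),
$$\Delta_ju_j\ge(1+tf_j)^{1/m}\ge1+\frac tmf_j-t^2 .$$
Therefore $\Delta_j\big(q_j^t-\frac tmp_j+t^2\rho_j\big)\ge0$. The function in parentheses is at most $t^2\kappa$ on $\partial B$, hence on $B$. Since $\rho_j\ge0$, we obtain
$$-tp_j\le m\big(|q_j^t|+t^2\kappa\big).$$
Using this with $t=s$ and $t=-s$, where $0<s\le\frac12$, we find
$$|p_j|\le\frac ms\big(|q_j^s|+|q_j^{-s}|\big)+m\kappa s .$$
By (3.4), $\limsup_j\int_B|p_j|\,d\mu_j\le m\kappa s\,\sup_j\mu_j(B)$. Now let $s\to0$. ∎

## 4. Proof of Theorem B

Let $u_1,\dots,u_N$ be bounded $m$-sh functions near a closed ball $\overline B$, one of which is $|z|^2$. Identify $x\in\mathbb R^N$ with $\sum x_iu_i$. By multilinearity, $M$ becomes a symmetric $m$-linear map from $\mathbb R^N$ to signed measures.

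Fix $x\in\mathbb R^N$ and $a,b_3,\dots,b_m\in(0,\infty)^N$. Write $b=(b_3,\dots,b_m)$ and $\nu=M(a,a,b)$. For large $C$ the vectors $Ca\pm x$ have positive entries. Hence
$$M(x,a,b)=g\,\nu$$
for a bounded Borel function $g$.

**Proposition 4.** *On $B$ we have $M(x,x,b)\le g^2\nu$.*

*Proof.* Let $u_{i,j}$ be the mollification of $u_i$ at scale $1/j$, for $j$ large. We use §3 with $\rho=\sum_iu_i$. For $y\in\mathbb R^N$ put $\alpha_j(y)=\sum_iy_i\,dd^cu_{i,j}$, and set
$$\gamma_j=\alpha_j(x),\qquad S_j=\alpha_j(b_3)\wedge\dots\wedge\alpha_j(b_m)\wedge\Theta,$$
$$R_j=\alpha_j(a)\wedge S_j,\qquad \nu_j=\alpha_j(a)^2\wedge S_j .$$
All these forms are closed. Below, $C$ denotes constants independent of $j$.

If $y$ has positive entries, then $(\min_iy_i)\,\omega_j\preceq\alpha_j(y)\preceq(\max_iy_i)\,\omega_j$. So (F1) gives
$$R_j\ge C^{-1}\omega_j^{m-1}\wedge\Theta,\qquad \omega_j\wedge S_j\le C\omega_j^{m-1}\wedge\Theta,\qquad \nu_j+|\gamma_j\wedge R_j|\le C\mu_j. \tag{4.1}$$
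By (2.2) we have the weak limits
$$\nu_j\to\nu,\qquad\gamma_j\wedge R_j\to g\nu,\qquad\gamma_j^2\wedge S_j\to M(x,x,b).$$

*Step 1: approximating $g$.* There are uniformly bounded functions $G_j\in C^\infty(\overline B)$ such that, weakly on $B$,
$$G_j\nu_j\to g\nu,\qquad G_j^2\nu_j\to g^2\nu. \tag{4.2}$$
To find them, take uniformly bounded smooth functions $G^{(s)}$ converging to $g$ in $L^2(B,\nu)$. For fixed $s$ and $r=1,2$ we have $(G^{(s)})^r\nu_j\to(G^{(s)})^r\nu$. Weak convergence is metrizable on sets of measures of bounded total variation. So we can take $G_j=G^{(s(j))}$, with $s(j)\to\infty$ slowly enough.

*Step 2: the correction.* Fix $0\le\eta\in C_c^\infty(B)$, and $\zeta\in C_c^\infty(B)$ equal to $1$ on $\operatorname{supp}\eta$. Let $p_j\in C^\infty(\overline B)$ solve the linear elliptic problem
$$dd^cp_j\wedge R_j=\zeta\,(\gamma_j\wedge R_j-G_j\nu_j),\qquad p_j|_{\partial B}=0 .$$
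Write the right side as $f_j\mu_j$. By (4.1) and (4.2), a fixed positive multiple of $(f_j)$ satisfies (3.2). Proposition 3 gives $\varepsilon_j\to0$ with
$$C^{-1}E_j(p_j)\le\int_Bdp_j\wedge d^cp_j\wedge R_j=-\int_Bp_jf_j\,d\mu_j\le\varepsilon_jE_j(p_j)^{1/2}.$$
Thus
$$E_j(p_j)\to0. \tag{4.3}$$

*Step 3: passing to the limit.* On $\operatorname{supp}\eta$ we have $(\gamma_j-dd^cp_j)\wedge\alpha_j(a)\wedge S_j=G_j\nu_j$. By (2.1), on this set,
$$(\gamma_j-dd^cp_j)^2\wedge S_j\le G_j^2\nu_j .$$
Multiplying by $\eta$ and integrating gives
$$\int\eta\,\gamma_j^2\wedge S_j\le\int\eta\,G_j^2\,d\nu_j+2I_j-J_j, \tag{4.4}$$
where, by Stokes,
$$I_j=\int\eta\,dd^cp_j\wedge\gamma_j\wedge S_j=-\int d\eta\wedge d^cp_j\wedge\gamma_j\wedge S_j,$$
$$J_j=\int\eta\,(dd^cp_j)^2\wedge S_j=-\int dp_j\wedge d^cp_j\wedge dd^c\eta\wedge S_j .$$

The form $\gamma_j$ is a difference of two forms lying between $0$ and $C\omega_j$ for $\preceq$. So Cauchy–Schwarz and (4.1) give
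$$|I_j|\le CE_j(\eta)^{1/2}E_j(p_j)^{1/2},$$
and $E_j(\eta)\le C\mu_j(B)$ is bounded. Also $-C\omega_j\preceq dd^c\eta\preceq C\omega_j$, because $\omega_j\succeq\beta$. Hence
$$|J_j|\le CE_j(p_j).$$
By (4.3), both $I_j$ and $J_j$ tend to zero. Letting $j\to\infty$ in (4.4) and using (4.2), we get $\int\eta\,dM(x,x,b)\le\int\eta g^2\,d\nu$. ∎

**Proof of (1.2) for locally bounded functions.** The assertion is local, and we may add $|z|^2$ to the list of functions. Let $Q=Q_z$ be the symmetric $m$-linear form on $\mathbb R^N$ with coefficients $[u_{i_1},\dots,u_{i_m}]_\lambda(z)\ge0$. Taking $\lambda$-densities in the definition of $g$ and in Proposition 4, we have almost everywhere
$$Q(x,a,b)=g\,Q(a,a,b),\qquad Q(x,x,b)\le g^2Q(a,a,b).$$
Therefore
$$Q(x,a,b)^2\ge Q(x,x,b)\,Q(a,a,b). \tag{4.5}$$
Outside one $\lambda$-null set this holds for all rational choices of $x,a,b$. By continuity it then holds for all $x\in\mathbb R^N$ and $a,b_3,\dots,b_m\in[0,\infty)^N$. Taking basis vectors gives (1.2).

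**Proof of (1.3) for locally bounded functions.** This is a standard consequence of (4.5). Fix a point where (4.5) holds. Let $P$ be the $k$-linear form obtained from $Q$ by fixing the last $m-k$ arguments to be $w$. We claim that
$$P(x_1,\dots,x_k)^k\ge\prod_iP(x_i^{\times k})\qquad\text{for }x_i\in[0,\infty)^N .$$
We may assume $P\ne0$ and, by continuity, $x_i\in(0,\infty)^N$. Then all values of $P$ below are positive, and we normalize so that $P(x_i^{\times k})=1$.

For multi-indices $r$ with $|r|=k$, put $c(r)=P(x_1^{\times r_1},\dots,x_k^{\times r_k})$. Among the minimizers of $c$, choose $r$ with $\sum r_i^2$ maximal. Suppose $r_i,r_l>0$ for some $i\ne l$. By (4.5),
$$c(r)^2\ge c(r+e_i-e_l)\,c(r-e_i+e_l).$$
So both multi-indices on the right are minimizers. One of them has a larger sum of squares, a contradiction. Hence $r=ke_i$ for some $i$, and $\min c=1$. In particular $c(1,\dots,1)\ge1$, which is the claim.

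**Unbounded functions.** On the set where all the functions exceed $-l$, the densities in (1.2) and (1.3) agree almost everywhere with those of the truncations. On the set where one of the functions equals $-\infty$, the right-hand sides vanish almost everywhere. This proves Theorem B. ∎

## 5. Lebesgue densities

For a constant form $\alpha$ interior to $\Gamma$ and an $m$-sh function $u$, the distribution $L_\alpha u=dd^cu\wedge\alpha\wedge\beta^{n-2}$ is a positive measure. The forms $\alpha\wedge\beta^{n-2}$ span the constant $(n-1,n-1)$-forms, so $dd^cu$ has measure coefficients. Let $A_u$ be the density of its absolutely continuous part. By Lebesgue's differentiation theorem, $dd^cu_\varepsilon\to A_u$ almost everywhere. In particular $A_u\in\Gamma$ almost everywhere.

For bounded psh functions the next statement is a reformulation of [GLZ]; see also [Liu, §2] for non-pluripolar products.

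**Proposition 5.** *For arbitrary $m$-sh functions, $[u_1,\dots,u_m]_{dV}=A_{u_1}\wedge\dots\wedge A_{u_m}\wedge\Theta$ almost everywhere.*

*Proof.* Suppose first that the functions are locally bounded. By polarization we may assume that they all equal $u$. Put $h=[u^{\times m}]_{dV}$. Fatou's lemma and (2.2) give $h\ge A_u^m\wedge\Theta$.

For the converse, apply (1.3) with $k=m$ to $u$ and $m-1$ copies of a quadratic form $\psi$ with $dd^c\psi=\alpha\in\Gamma$. This gives
$$(A_u\wedge\alpha^{m-1}\wedge\Theta)^m\ge h\,(\alpha^m\wedge\Theta)^{m-1}.$$
Using a countable dense set of $\alpha$, we see that at almost every $z$ this holds for all $\alpha\in\Gamma$. Take $\alpha=A_u(z)+\varepsilon\beta$. Since $A_u(z)\preceq\alpha$ and $\alpha^m\wedge\Theta>0$, we get $h(z)\le\alpha^m\wedge\Theta$. Let $\varepsilon\to0$.

For unbounded functions it remains to check that $A_{u^{(l)}}=A_u$ almost everywhere on $\{u>-l\}$. After adding a constant we may take $l=0$. Let $u_j=u*\chi_{1/j}$, $v=\max(u,0)$, $v_j=\max(u_j,0)$ and $L=L_\alpha$. Since $\{u_j>0\}$ is open, $v_jLv_j=v_jLu_j$. By (2.2), $v_jLv_j\to vLv$.

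For a test function $\eta\ge0$ and $j\ge i$,
$$\int\big((\eta v)*\chi_{1/j}\big)\,Lu=\int\eta v\,Lu_j\le\int\eta v_j\,Lu_j\le\int\eta v_i\,Lu_j .$$
The functions $(\eta v)*\chi_{1/j}$ converge boundedly and everywhere to $\eta v$, because $v$ is locally bounded and subharmonic. Letting $j\to\infty$ and then $i\to\infty$ shows that $v_jLu_j\to vLu$. Hence $L_\alpha v=L_\alpha u$ on $\{u>0\}$ for every $\alpha$, as required. ∎

## 6. Proof of Theorem A

A positive measure dominates $f\lambda$ exactly when its $\lambda$-density is at least $f$ almost everywhere. So we may work with densities.

**Proof of (a).** If (i) holds, then (1.3) gives
$$[\varphi,\psi^{\times(k-1)},w]_\lambda^k\ge[\varphi^{\times k},w]_\lambda\;g_\psi^{k-1}\ge f\,g_\psi^{k-1},$$
which is (iii).

Conversely, assume (iii). Let $O_l$ be the set where $\varphi$ and all the $w_i$ exceed $-l$. Take $\psi=\varphi^{(l)}+\varepsilon\psi_0$. By locality and multilinearity, almost everywhere on $O_l$ we have $g_\psi\ge\varepsilon^kg_{\psi_0}>0$ and
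$$g_\psi\ge[\varphi,\psi^{\times(k-1)},w]_\lambda\ge f^{1/k}g_\psi^{1-1/k}.$$
Thus $g_\psi\ge f$ there. On $O_l$, the density $g_\psi$ is a polynomial in $\varepsilon$ with constant term $[\varphi^{\times k},w]_\lambda$. Letting $\varepsilon\to0$ along a sequence proves (i) on $O_l$.

Outside $\bigcup_lO_l$ the left side of (iii) vanishes. Testing with $\psi_0$ shows that $f=0$ almost everywhere there. So (i) holds on $\Omega$.

**Proof of (b).** Put $S=A_{w_{k+1}}\wedge\dots\wedge A_{w_m}\wedge\Theta$. By (N) and Proposition 5, $A_{\psi_0}^k\wedge S>0$ almost everywhere. Since $A_{\psi_0}(z)\preceq C(z)\beta$, also $\beta^k\wedge S>0$ almost everywhere.

Assume (iii) for quadratic $\psi$. By Proposition 5 and a countable dense set of tests, at almost every $z$ we have
$$A_\varphi\wedge\alpha^{k-1}\wedge S\ge f^{1/k}(\alpha^k\wedge S)^{1-1/k}\qquad\text{for all }\alpha\in\Gamma .$$
For $\alpha=A_\varphi(z)+\varepsilon\beta$, the left side is at most $\alpha^k\wedge S$, which is positive. So $\alpha^k\wedge S\ge f(z)$. Letting $\varepsilon\to0$ gives $A_\varphi^k\wedge S\ge f$ almost everywhere. By Proposition 5 this is (i).

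**Proof of (c).** Suppose first that $\varphi$ is locally bounded. For a test $\psi$ put $R=(dd^c\psi)^{k-1}\wedge T$. This is a closed positive current, and by definition
$$\int\eta\,dd^cu\wedge R=\int u\,dd^c\eta\wedge R \tag{6.1}$$
for locally bounded $m$-sh functions $u$ and test functions $\eta$.

Assume (i). For $y\in V$ with $|y|\le\varepsilon$, the pair $(\varphi(\cdot-y),f(\cdot-y))$ satisfies (i) on $\Omega_\varepsilon$, by invariance. So it satisfies (iii) there. Integrate (iii) against $\chi_\varepsilon(y)$, using (6.1) and Fubini. This gives (iii) for the $m$-sh function $\varphi*\chi_\varepsilon$ and the density $(f^{1/k}*\chi_\varepsilon)^k$. By (a), this is equivalent to (ii).

Conversely, (ii) and (a) give, on $\Omega_\varepsilon$,
$$dd^c(\varphi*\chi_\varepsilon)\wedge R\ge(f^{1/k}*\chi_\varepsilon)\,g_\psi^{1-1/k}\lambda. \tag{6.2}$$
The functions $\varphi*\chi_\varepsilon$ are locally uniformly bounded and converge to $\varphi$ in $L^1_{\rm loc}(dV)$. Apply Lemma 1 with $j=\infty$ and $\rho=|z|^2+\psi+\sum w_i$. Since $\beta\wedge R\le\mu_\infty$, they also converge in $L^1_{\rm loc}(\beta\wedge R)$. By (6.1), the left side of (6.2) converges weakly to $dd^c\varphi\wedge R$.

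Translations by $V$ are isometries of $L^1(\lambda)$, and $C_c$ is dense in that space. So $f^{1/k}*\chi_\varepsilon\to f^{1/k}$ in $L^1_{\rm loc}(\lambda)$, and almost everywhere along a sequence. Fatou's lemma in (6.2) now gives (iii), hence (i).

Finally let $V=\mathbb C^n$, with $\varphi$ arbitrary. We may take $\lambda=dV$, and $T$ has constant coefficients. By (b) we need only quadratic tests, for which $R$ is constant. By Proposition 5, the distribution $dd^c\varphi\wedge R$ is a positive measure with the same Lebesgue density as the non-polar product. So (iii) can be read in the sense of distributions. The argument above then applies, and the convergence of the left side of (6.2) is automatic. ∎

## 7. Consequences and sharpness

**Newton inequalities for singular parts.** Let $u$ be a locally bounded psh function, and let $h_p$ be the $\lambda$-density of $(dd^cu)^p\wedge\beta^{n-p}$. By (1.2), for every Radon measure $\lambda$,
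$$h_p^2\ge h_{p-1}h_{p+1}\qquad\lambda\text{-a.e.},\quad 1\le p\le n-1 .$$

**Convex functions.** Let $v_1,\dots,v_n$ be finite convex functions on an open convex subset of $\mathbb R^n$, and put $u_i(x+iy)=v_i(x)$. With $m=n$,
$$M(u_1,\dots,u_n)=c_n\,\mathrm{MA}(v_1,\dots,v_n)\otimes dy,$$
where $\mathrm{MA}$ is the mixed real Monge–Ampère measure. This is clear for smooth functions, and follows in general by weak continuity. Applying Theorem B to $\lambda\otimes dy$ proves (1.2) and (1.3) for mixed real Monge–Ampère measures and every Radon measure $\lambda$.

If $v_i$ is the support function of a convex body $K_i$, then $\mathrm{MA}(v_1,\dots,v_n)=V(K_1,\dots,K_n)\,\delta_0$, where $V$ is the mixed volume. So the choice $\lambda=\delta_0$ is the classical Alexandrov–Fenchel inequality. Lebesgue measure gives Alexandrov's mixed discriminant inequality. Theorem B also covers the singular continuous measures in between.

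**Smooth tests do not suffice for singular $\lambda$.** Take $n=m=4$ and $k=2$. Let $\varphi=|\operatorname{Re}z_4|$ and $\sigma=dd^c\varphi$, so that $\sigma^2=0$. Put $w_3=w_4=|z|^2+\varphi$ and $\lambda=\sigma\wedge\beta^3$. Then $T=\beta^2+2\beta\wedge\sigma$.

Let $\psi$ be smooth and psh, and consider the three eigenvalues of $dd^c\psi$ in the directions $z_1,z_2,z_3$. Let $s_1$ be their mean and $s_2$ the mean of their pairwise products. Then $g_\psi=2s_2$, so (N) holds with $\psi_0=|z|^2$. Moreover
$$dd^c\varphi\wedge dd^c\psi\wedge T=s_1\lambda\ge\sqrt{s_2}\,\lambda=(\tfrac12)^{1/2}g_\psi^{1/2}\lambda .$$
So (iii) holds with $f=\frac12$ for all smooth $\psi$, although $(dd^c\varphi)^2\wedge T=0$.

**The background cannot be an arbitrary closed positive current.** In $\mathbb C^4$ put $\beta_i=dd^c|z_i|^2$ and $T=\beta_1\wedge\beta_2+\beta_3\wedge\beta_4$. Let $\varphi=|z_1|^2+|z_2|^2$ and $\psi=|z_3|^2+|z_4|^2$. Then $(dd^c\varphi)^2\wedge T=(dd^c\psi)^2\wedge T>0$, while $dd^c\varphi\wedge dd^c\psi\wedge T=0$. So (i) does not imply (iii) for this $T$.

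**Polar masses must be discarded.** This example is Dinew's [D]. In $\mathbb C^2$, for $s>1$, take $u=\max(\log|z_1|,s\log|z_2|)$ and $v=\max(s\log|z_1|,\log|z_2|)$. The full Monge–Ampère products are $(dd^cu)^2=(dd^cv)^2=cs\,\delta_0$ and $dd^cu\wedge dd^cv=c\,\delta_0$, with $c>0$. They violate (1.2).
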